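\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Der}{\mathfrak{Der}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgaml}{\mathrm{P\Gamma L}}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HM}{\mathrm{HM}}

\title{Sharp stability for intersecting sets in all $3$-transitive groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of permutations is intersecting if any two of its members agree at some point. Pantangi proved that the largest intersecting sets in a $3$-transitive group $G$ of degree $n$ are the cosets of point stabilizers. He conjectured that, for some absolute constant $c_0<1$, every intersecting set of size at least $c_0|G|/n$ lies in such a coset. We prove this with the optimal constant and with no restriction on the degree. Unless $G=\Alt(5)$, every intersecting set with more than $\frac23|G|/n$ elements lies in a coset of a point stabilizer. The constant $\frac23$ cannot be lowered, even for large $n$, and for $\Alt(5)$ the correct constant is $\frac56$. When $n\geq7$ and the socle of $G$ is not $\psl(2,n-1)$, we determine exactly the largest intersecting sets that lie in no such coset. In particular, we obtain an exact Hilton--Milner theorem for $\agl(d,2)$ for every $d\geq3$.
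\end{abstract}

\maketitle

\section{Introduction}
For $n>2k$, the Erd\H{o}s--Ko--Rado (EKR) theorem \cite{EKR} says that a largest family of pairwise intersecting $k$-subsets of $[n]$ consists of all $k$-subsets through one point. Hilton and Milner \cite{HM} went on to find the largest intersecting families whose members have no common point. This article concerns the second problem for permutation groups.

Let $G\leq\Sym(n)$ be transitive. Two permutations \emph{meet} if they agree at some point, and \emph{miss} each other otherwise. A set of permutations is \emph{intersecting} if its members meet pairwise. The sets $\{g\in G: g(i)=j\}$, of size $|G|/n$, are the \emph{canonical} intersecting sets, and their subsets are called \emph{centred}. The group has the \emph{strict-EKR property} if all its intersecting sets of maximum size are canonical. For such a group, one can ask two further questions.

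(I) Above what fraction of $|G|/n$ is every intersecting set centred?

(II) Which non-centred intersecting sets are the largest?

Meagher, Spiga and Tiep \cite{MST} proved that intersecting sets in $2$-transitive groups have size at most $|G|/n$. Pantangi \cite{P} established the strict-EKR property for $\agl(d,2)$, which completed the proof of the conjecture of Meagher and Spiga \cite{MS} that all $3$-transitive groups have it.

For $\Sym(n)$, an answer to (II) was conjectured by Cameron and Ku \cite{CK}. It was confirmed for large $n$ by Ellis \cite{E1}, who also treated $\Alt(n)$ for large $n$ \cite{E2}, and for $n\geq400$ by Wen and Lv \cite{WL}. Plaza \cite{Pl} for $\pgl(2,q)$, and Pantangi \cite{P} for $\agl(d,2)$, showed that the fraction in (I) is at most an unspecified absolute constant less than $1$. A theorem of Adriaensen \cite{A} on circle geometries shows that intersecting sets in $\pgl(2,q)$ of size at least $q^2/\sqrt2+2\sqrt2q+8$ are centred. The paper \cite{P} closes with the conjecture that one constant less than $1$ serves for all $3$-transitive groups.

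There is a natural candidate for (II). Let $G$ be $3$-transitive of degree $n\geq4$, and let $\Der(G)$ be its set of derangements. Given $g\in G$ with $g(i)\neq j$, we call
\[\{g\}\cup\{x\in G:\ x(i)=j\text{ and $x$ meets $g$}\}\]
a \emph{Hilton--Milner set}. It is intersecting and non-centred, and its size is
\[\HM(G):=\frac{|G|}{n}-\frac{|\Der(G)|}{n-1}+1\]
(see \S~\ref{sec:cells}). Our first result answers (II) for all but one of the infinite families of $3$-transitive groups, and for all the sporadic ones.

\begin{theorem}\label{thm:exact}
Let $G$ be a $3$-transitive group of degree $n\geq7$ whose socle is not $\psl(2,n-1)$. Every non-centred intersecting set $S\subseteq G$ satisfies $|S|\leq\HM(G)$, with equality if and only if $S$ is a Hilton--Milner set.
\end{theorem}

By a formula of Spiga \cite{Sp}, the proportion of derangements in $\agl(d,2)$ is
\begin{equation}\label{eq:spiga}
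\sum_{i=1}^{d}(-1)^{i-1}2^{-i(i+1)/2}.
\end{equation}
So Theorem~\ref{thm:exact} replaces the unspecified threshold of \cite{P} by the exact one for every $d\geq3$. It equals $(0.6103\ldots+o(1))|\gl(d,2)|$. Our second result gives the best uniform answer to (I).

\begin{theorem}\label{thm:twothirds}
Let $G$ be a $3$-transitive group of degree $n$. If $G\neq\Alt(5)$, then every intersecting set in $G$ with more than $\frac23|G|/n$ elements is centred. If $G=\Alt(5)$, then the largest non-centred intersecting sets have $10=\frac56|G|/n$ elements.
\end{theorem}

The constant $\frac23$ is attained in $\Sym(4)$, and it is approached in $\pgaml(2,2^p)$ as the prime $p$ grows (see \S~\ref{sec:cells}).

\begin{cor}
The conjecture of \cite{P} is true. More precisely, the statement ``in every $3$-transitive group $G$ of degree $n$, all intersecting sets of size at least $c_0|G|/n$ are centred'' holds if and only if $c_0>\frac56$.
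\end{cor}

We use the classification of $3$-transitive groups (see \cite[Chapter 7]{C}). Such a group is one of the following:
\begin{itemize}
\item a symmetric or alternating group;
\item $\agl(d,2)$ or $\F_2^4\rtimes\Alt(7)$;
\item a group between $\psl(2,q)$ and $\pgaml(2,q)$, acting on the projective line;
\item $M_{11}$ (of degree $11$ or $12$), $M_{12}$, $M_{22}$, $M_{22}.2$, $M_{23}$ or $M_{24}$.
\end{itemize}
We also use some character tables from \cite{Atlas}. The proofs need no computer search, and they do not assume the strict-EKR property.

Several of our tools have precedents. Third moments were used to locate a canonical set by Ellis, Filmus and Friedgut \cite{EFF}, whose argument Plaza \cite{Pl} carried over to $3$-transitive groups. Weighted derangement graphs appear in \cite{MST}, and the trace estimate for $\Alt(n)$ follows \cite{E1}. The first step in the affine case is the Fourier analysis of the linearity test \cite{BCHKS}.

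The paper is organized as follows. In \S~\ref{sec:background} we fix notation and prove some general inequalities. Theorem~\ref{thm:exact} is proved in \S~\ref{sec:exact}. Theorem~\ref{thm:twothirds} is proved in \S~\ref{sec:twothirds}, subject to Lemma~\ref{lem:sharp}, whose proof occupies \S~\ref{sec:sharp}.

\section{Notation and Background.}\label{sec:background}

\subsection{Cells, stars and derangements.}\label{sec:cells}
We identify a permutation $g$ with its set of \emph{cells} $(i,g(i))$ in the $n\times n$ board, and put $X(g,g')=|g\cap g'|$. The \emph{star} $\Sigma_P$ is the set of all permutations containing the cell $P$. Translations $g\mapsto xgy$ preserve $X$ and permute the stars. A set $Y\subseteq\Sym(n)$ is \emph{$3$-uniform} if a random element of $Y$ sends each triple of distinct points to a uniformly random such triple.

\begin{lemma}\label{lem:der}
Let $Y$ be $3$-uniform, let $G_0$ be a $2$-transitive normal subgroup of $G\leq\Sym(n)$, and let $\Sigma$ be a star.
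\begin{enumerate}
\item Every permutation misses at least a third of the elements of $Y$.
\item If $K$ is a coset of $G_0$ in $G$, then each $g\in G\setminus\Sigma$ misses exactly $|\Der(G)\cap g^{-1}K|/(n-1)$ elements of $K\cap\Sigma$.
\item Suppose that $Y$ is a union of cosets of $G_0$ in $G$. If $S\subseteq G$ is intersecting and $|S\cap Y\cap\Sigma|>\frac23|Y|/n$, then $S\subseteq\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Averaging $\ind_{X=0}\geq1-X+\binom X2-\binom X3$ over $Y$ gives (1). For (2), let $\Sigma=\Sigma_{(i,j)}$. We must count the derangements in $g^{-1}K$ that send $i$ to $g^{-1}(j)\neq i$. Conjugation by $G_0$ shows that all $n-1$ possible images of $i$ occur equally often. By (1) and (2), an element of $G\setminus\Sigma$ misses at least $|Y|/(3n-3)$ of the $|Y|/n$ elements of $Y\cap\Sigma$, which gives (3).
\end{proof}

Part (2) gives the size of a Hilton--Milner set. To see that such a set is not centred, let $Q$ be any cell of $g$, and choose another cell $Q'$ of $g$ outside the row and column of $(i,j)$. By $3$-transitivity, some member contains $(i,j)$ and $Q'$ but not $Q$.

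We have $\HM(\Sym(4))=4=\frac23\cdot6$. If $p$ is prime, an element of $\pgaml(2,2^p)\setminus\psl(2,2^p)$ with three fixed points is conjugate to a field automorphism, so it has no fourth. The inequality used for (1) is therefore an equality on $p-1$ of the $p$ cosets of $\psl(2,2^p)$. Hence the proportion of derangements tends to $\frac13$, and $n\HM(G)/|G|\to\frac23$ for these groups.

\subsection{Moments.}\label{sec:moments}
If a real random variable $\xi$ has mean $0$, variance $v>0$ and maximum $m$, then expanding $\E\,(m-\xi)(\xi+v/m)^2\geq0$ gives
\begin{equation}\label{eq:max}
m-v/m\geq \E\,\xi^3/v.
\end{equation}

Let $Y$ be $3$-uniform and let $h=|Y|/n$. For functions on $Y$ we write $\int f=\frac1h\sum_{g\in Y}f(g)$, and we use the corresponding inner product. For a non-empty set $S\subseteq Y$, put
\[s=|S|,\qquad c=s/h,\qquad r_P=|S\cap\Sigma_P|,\qquad M_P=\frac{r_P}{s}-\frac1n,\]
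\[w=\sum_PM_P^2,\qquad \tau=\sum_PM_P^3,\qquad m=\max_PM_P,\qquad L(g)=\sum_{P\in g}M_P.\]
Then $1+L(g)$ is the mean of $X(g,\cdot)$ on $S$, and $w$ is the mean of $L$ on $S$. All row and column sums of the matrix $M$ vanish. Call cells \emph{independent} if they lie in distinct rows and columns. Over ordered pairs and triples of independent cells, the sums of $M_PM_Q$, $M_P^2M_Q$ and $M_PM_QM_R$ are $w$, $\tau$ and $4\tau$, respectively. Therefore
\begin{equation}\label{eq:moments}
\int L=0,\qquad \int L^2=\frac{nw}{n-1},\qquad \int L^3=\frac{n^2\tau}{(n-1)(n-2)}.
\end{equation}
If $w>0$, then \eqref{eq:max}, applied to the entries of $M$, gives
\begin{equation}\label{eq:entry}
m-\frac{w}{n^2m}\geq\frac{\tau}{w}.
\end{equation}

\subsection{Two spectral inequalities.}\label{sec:spectral}
In this subsection $Y=G$ is a $3$-transitive group with permutation character $1+\psi$, and $S\subseteq G$ is intersecting. A \emph{weighting} is a probability distribution $\omega$ on $\Der(G)$ that is invariant under conjugation and inversion. Put
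\[\chi(\omega)=\sum_x\omega(x)\chi(x),\qquad (Bf)(g)=(n-1)\sum_x\omega(x)f(xg).\]
The operator $B$ is self-adjoint, and it acts on the isotypic component of an irreducible character $\chi$ as the scalar
\[\lambda_\chi=(n-1)\chi(\omega)/\chi(1)\]
(see \cite{DS}). In particular $\lambda_1=n-1$ and $\lambda_\psi=-1$. Moreover, $\langle f,Bf\rangle=0$ for every $f$ supported on $S$.

The first inequality, together with \eqref{eq:entry}, finds a star that contains a substantial part of $S$.

\begin{lemma}\label{lem:conc}
Suppose that $\psi^2=1+\psi+\sum_{\chi\in\Xi}\chi$ is a sum of distinct irreducible characters. Let $\alpha\geq0$, and suppose that some weighting satisfies
\begin{equation}\label{eq:alpha}
n\bigl(\ind_\Xi(\chi)-\chi(\omega)\bigr)\leq\alpha\bigl(\chi(1)+(n-1)\chi(\omega)\bigr)\quad\text{for all irreducible }\chi\neq1,\psi.
\end{equation}
Put $\gamma=(1-c)/c$. Then $w\geq1-\alpha\gamma$, and if $\alpha\gamma<1$, then
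\[\frac\tau w\geq\frac{n-2}{n}\left(\frac34-\frac1{n-1}-\alpha\gamma\right).\]
\end{lemma}
\begin{proof}
Let $f_\chi$ be the isotypic components of $f=\ind_S$. Then $f_1=c/n$. The $\psi$-isotypic space consists of the functions $g\mapsto\sum_{P\in g}M'_P$, where $M'$ has zero row and column sums. Polarizing the second formula of \eqref{eq:moments} shows that $f_\psi=c\frac{n-1}nL$.

For $\chi\neq1,\psi$, put $\sigma_\chi=\|f_\chi\|^2/c^2$. The equations $\langle f,Bf\rangle=0$ and $\|f\|^2=c$ become
\begin{equation}\label{eq:parseval}
w=1+\sum_{\chi\neq1,\psi}\frac{n\chi(\omega)}{\chi(1)}\sigma_\chi,\qquad \sum_{\chi\neq1,\psi}(1+\lambda_\chi)\sigma_\chi=\gamma.
\end{equation}
With \eqref{eq:alpha}, these give $w\geq1-\alpha\gamma$.

Let $\rho$ be a unitary representation affording $\psi$. We can write $L(g)=\operatorname{tr}(K\rho(g))$, where $K$ has squared Hilbert--Schmidt norm $w$. Decomposing $\rho\otimes\rho$ gives $L(g)^2=\sum_\chi\operatorname{tr}(K_\chi\rho_\chi(g))$, where the $K_\chi$ are diagonal blocks of $K\otimes K$. Thus $\sum\|K_\chi\|^2\leq w^2$. By Schur orthogonality, the summand indexed by $\chi$ has squared norm $n\|K_\chi\|^2/\chi(1)$. Now \eqref{eq:moments} and the Cauchy--Schwarz inequality yield
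\[w^2\leq\frac1c\langle f,L^2\rangle\leq\frac{w}{n-1}+\frac{n\tau}{n-2}+w\Bigl(\sum_{\chi\in\Xi}\frac{n\sigma_\chi}{\chi(1)}\Bigr)^{1/2}.\]
Divide by $w$, use $\sqrt y\leq y+\frac14$, and substitute the first equation of \eqref{eq:parseval}. This gives
\[\frac{n\tau}{(n-2)w}\geq\frac34-\frac1{n-1}-\sum_{\chi\neq1,\psi}\frac{n(\ind_\Xi(\chi)-\chi(\omega))}{\chi(1)}\sigma_\chi.\]
The last sum is at most $\alpha\gamma$, by \eqref{eq:alpha} and \eqref{eq:parseval}.
\end{proof}

The second inequality prevents $S$ from being large both inside and outside a star.

\begin{lemma}\label{lem:gap}
Let $0<\nu<1$, and suppose that some weighting satisfies $\lambda_\chi\leq\nu$ for all $\chi\neq1$. Let $\Sigma$ be a star, and put $a=|S\cap\Sigma|/h$ and $t=|S\setminus\Sigma|/h$. Then
\begin{equation}\label{eq:gap}
at\leq\nu(1-a)(\nu+\kappa t),\qquad\text{where }\kappa=\frac{n-2-\nu}{n-1}.
\end{equation}
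\end{lemma}
\begin{proof}
We may assume that $a,t>0$. By $2$-transitivity, $B\ind_\Sigma=\ind_{G\setminus\Sigma}$. So the span $W$ of these two indicator functions is $B$-invariant, and all eigenvalues on $W^\perp$ are at most $\nu$. For real $x$ and $y$, the projection of $f=\frac xa\ind_{S\cap\Sigma}+\frac yt\ind_{S\setminus\Sigma}$ to $W$ is $x\ind_\Sigma+\frac y{n-1}\ind_{G\setminus\Sigma}$. Hence
\[0=\langle f,Bf\rangle\leq2xy+\frac{n-2}{n-1}y^2+\nu\left(\frac{1-a}{a}x^2+\frac{y^2}{t}-\frac{y^2}{n-1}\right).\]
The determinant of this quadratic form is therefore non-negative, which is \eqref{eq:gap}.
\end{proof}

The left side of \eqref{eq:gap} minus the right side is concave along any line on which $a+t$ is constant. So if \eqref{eq:gap} fails at both ends of a segment of such a line, it fails on the whole segment. It continues to fail when $a$ or $t$ is increased.

\section{Proof of Theorem~\ref{thm:exact}.}\label{sec:exact}
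Let $S\subseteq G$ be intersecting with $|S|\geq\HM(G)$. If some star contains all but at most one element of $S$, then $S$ is centred or lies in a Hilton--Milner set, and we are done. So we assume, for a contradiction, that
\begin{equation}\label{eq:two}
|S\setminus\Sigma|\geq2\quad\text{for every star }\Sigma.
\end{equation}

\subsection{The affine groups.}
Let $G=V\rtimes H$ with $V=\F_2^d$ and $d\geq3$. Put $n=2^d$, $N=n-1$ and $c=|S|/|H|$. The group $H$ has the same permutation character on $V$ as on $V^*$, so it is $2$-transitive on $V^*\setminus\{0\}$.

The proportion of derangements in $G$ is the mean of $1-1/|\ker(A-I)|$ over $A\in H$. It is at most $25/64$: this follows from \eqref{eq:spiga} for $H=\gl(d,2)$, and the value for $H=\Alt(7)$ is $49/128$. Hence
\begin{equation}\label{eq:caff}
c\geq\tfrac{47}{84}\ \text{ if }d=3,\qquad c>\tfrac7{12}\ \text{ if }d\geq4.
\end{equation}

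Let $\Pi=(V^*\setminus\{0\})^2$. For $A\in H$, define the \emph{block} $\Gamma_A=\{(\phi,\phi A):\phi\neq0\}\subseteq\Pi$. The element $g:x\mapsto Ax+b$ gives the point $(\phi,\phi A)$ of its block the sign $(-1)^{\phi(b)}$. The maps $Ax+b$ and $A'x+b'$ meet if and only if $b-b'\in\operatorname{Im}(A-A')$, that is, if and only if their signs agree on $\Gamma_A\cap\Gamma_{A'}$. So the elements of $S$ have distinct blocks, and one function $\beta:\Pi\to\{\pm1\}$ extends all their signs. For $u,v\in V$, put
\[e_{u,v}(\phi,\phi')=(-1)^{\phi(v)+\phi'(u)},\qquad\widehat\beta(u,v)=\sum_{p\in\Pi}\beta(p)e_{u,v}(p).\]

\medskip
\noindent\emph{Step 1: a large Fourier coefficient.}
There are $N^2(N-1)^2$ ordered triples in $\Pi$ with sum zero, and all of them lie in equally many blocks. Let $\theta$ be the proportion of them that lie in the block of an element of $S$. Then $\theta\geq c$, and the product of $\beta$ over each such triple is $1$. So for random $(u,v)$, the first three moments of $\widehat\beta$ are $0$, $N^2$, and at least $(2\theta-1)N^2(N-1)^2$. By \eqref{eq:max}, the maximum $F$ of $\widehat\beta$ satisfies
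\[F-N^2/F\geq(2\theta-1)(N-1)^2.\]
If $d\geq4$, the right side exceeds $(N-1)^2/6>0.16N^2-6.25$. Hence $F\geq0.16N^2$.

For $d=3$ we need a better bound on $\theta$. A block contains $42$ zero-sum triples. Two distinct blocks share $6$ of them if $A^{-1}A'$ is a transvection, and none otherwise. The Cayley graph of $\gl(3,2)$ on its transvections has degree $21$, and its other eigenvalues are $7$, $0$, $-3$ and $-7$. So at most $(7+14c)|S|$ ordered pairs from $S$ have adjacent linear parts. By Cauchy--Schwarz,
\[42^2\theta\geq\frac{(42|S|)^2}{42|S|+6(7+14c)|S|}.\]
As $|S|=168c$, this says that $\theta\geq2c/(1+c)\geq94/131$. It follows that $F>15$.

\medskip
\noindent\emph{Step 2: the set of disagreements.}
Choose $(u,v)$ with $\widehat\beta(u,v)=F$. Put $Z=\{p\in\Pi:\beta(p)\neq e_{u,v}(p)\}$ and $\mu=|Z|/N$. Since $|Z|=(N^2-F)/2$, we have $\mu\leq\mu_2$, where $\mu_2=16/7$ if $d=3$, and $\mu_2=0.42N$ otherwise.

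On the block of $g\in S$, the product $\beta e_{u,v}$ equals $(-1)^{\phi(g(u)+v)}$. So this block is disjoint from $Z$ if $g(u)=v$. Otherwise it meets $Z$ in an affine subspace of size $n/2$ that spans the block. By \eqref{eq:two}, the set $Z$ contains two distinct such subspaces, and so $\mu\geq3n/(4N)$.

Let $J=|Z\cap\Gamma_A|$ for a random $A\in H$. Then $\E J=\mu$, and $J\in\{0,n/2\}$ with probability at least $c$. At most $|Z|^2-2|Z|^2/N+|Z|$ ordered pairs from $Z$ differ in both coordinates, and each such pair lies in $\Gamma_A$ with probability $1/(N(N-1))$. Thus
\[\E J^2\leq\mu\,y(\mu),\qquad\text{where }y(\mu)=\frac{N+(N-2)\mu}{N-1}.\]
For $0<y\leq n/4$ we have $(J-y)^2\geq y^2$ whenever $J\in\{0,n/2\}$. Therefore
\begin{equation}\label{eq:cheb}
c\leq1-\frac{2\mu}{y}+\frac{\mu\,y(\mu)}{y^2}.
\end{equation}

If $y(\mu)\leq n/4$, take $y=y(\mu)$. The right side of \eqref{eq:cheb} becomes $(N-\mu)/(N+(N-2)\mu)$, which decreases with $\mu$. For $\mu\geq3n/(4N)$, it is at most $43/79$ if $d=3$, and at most $(4N-3)/(7N-6)\leq19/33$ if $d\geq4$. This contradicts \eqref{eq:caff}.

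So $\mu_1\leq\mu\leq\mu_2$, where $\mu_1\geq1$ is defined by $y(\mu_1)=n/4$. Take $y=n/4$. The right side of \eqref{eq:cheb} is now the convex function
\[\Bigl(1-\frac{4\mu}n\Bigr)^2+\frac{16\mu(N-\mu)}{n^2(N-1)}.\]
At $\mu_1$ it is less than $c$, by the previous paragraph. At $\mu_2$ it equals $23/49$ if $d=3$. If $d\geq4$, its value at $\mu_2$ is at most
\[(0.68-1.68/n)^2+3.92/n\leq0.4624+1.82/n<\tfrac7{12}.\]
So it is less than $c$ on the whole interval, a contradiction.

\subsection{Alternating and Mathieu socles.}
Now let the socle $G_0$ of $G$ be $\Alt(n)$ with $n\geq7$, or a Mathieu group. Then $|G:G_0|\leq2$.

\medskip
\noindent\emph{Step 1: weightings on $G_0$.}
The character $\psi^2$ of $G_0$ is multiplicity-free. If $G_0$ is $4$-transitive, then $\Xi$ consists of two characters, of degrees $n(n-3)/2$ and $(n-1)(n-2)/2$. For $M_{11}$ on $12$ points the degrees in $\Xi$ are $10,44,55$, and for $M_{22}$ they are $55,154,210$.

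Table~\ref{tab:weights} gives admissible values of $\alpha$ and $\nu$, computed from \cite{Atlas}. Lemmas~\ref{lem:conc} and~\ref{lem:gap} may use different weightings. The rows for $\Alt(6)$ are needed in \S~\ref{sec:twothirds}.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|p{6.1cm}|c|c|}
\hline
$G_0$ & $\omega$ & non-zero $\chi(\omega)$ for $\chi\neq1,\psi$, by degree & $\alpha$ & $\nu$\\
\hline
$\Alt(6)$ & $\frac13[3,3]+\frac23[4,2]$ & $8,8:-\frac13$; $9^*:\frac23$; $10^*:\frac13$ & $\frac{12}{35}$ & \\
 & $\frac7{16}[3,3]+\frac9{16}[4,2]$ & $5:\frac5{16}$; $8,8:-\frac7{16}$; $9^*:\frac9{16}$; $10^*:\frac7{16}$ & & $\frac5{16}$\\
\hline
$\Alt(7)$ & $\frac14[3,2,2]+\frac34[7]$ & $10,10:-\frac18$; $14^*,15^*:\frac12$; $14,35:-\frac14$; $21:\frac14$ & $\frac7{34}$ & $\frac3{14}$\\
\hline
$\Alt(8)$ & $\frac12[6,2]+\frac13[5,3]+\frac16[4,4]$ & $20^*,21^*:\frac12$; $28,35,56:-\frac16$; $45,45,70:\frac16$; $64:-\frac13$ & $\frac8{47}$ & $\frac7{40}$\\
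\hline
$M_{11}$, $n=11$ & $\frac12[6]+\frac12[11]$ & $16,16:-\frac14$; $44^*,45^*:\frac12$; $55:-\frac12$ & $\frac{11}{54}$ & $\frac5{44}$\\
\hline
$M_{11}$, $n=12$ & $\frac12[4]+\frac12[8]$ & $10^*:1$ & $\frac3{11}$ & \\
 & $[8]$ & $45:-1$; $55^*:1$ & & $\frac15$\\
\hline
$M_{12}$ & $\frac14[6]+\frac12[8]+\frac14[10]$ & $45:-\frac34$; $54^*,66:\frac14$; $55^*:\frac34$; $55,55:-\frac14$ & $\frac{12}{49}$ & $\frac3{20}$\\
\hline
$M_{22}$ & $\frac13[8]+\frac23[11]$ & $45,45,55^*,385:\frac13$; $210^*:\frac23$; $99,231,280,280:-\frac13$ & $\frac{22}{93}$ & $\frac7{45}$\\
\hline
$M_{23}$ & $[15]$ & $231^*,253,896,896:1$; $231,231:-\frac12$; $2024:-1$ & $\frac1{10}$ & $\frac2{21}$\\
\hline
$M_{24}$ & class $12A$ & $231,231:-1$; $252^*:1$; seven of degree at least $770$: $\pm1$ & $\frac3{26}$ & $\frac{23}{252}$\\
\hline
\end{tabular}
\medskip
\caption{Brackets denote the uniform distribution on the derangements of a given cycle type (alternating groups) or of a given order (Mathieu groups). An asterisk marks a member of $\Xi$.}\label{tab:weights}
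\end{table}

For $G_0=\Alt(n)$ with $n\geq9$, let $\omega$ be uniform on $\Der(G_0)$. The numbers of even and odd derangements of $k$ points differ by $k-1$ (see \cite{E1}). So for $k\geq7$, the proportion of derangements in either coset of $\Alt(k)$ lies in $[0.366,0.37]$. On a derangement with $j$ cycles of length two, the members of $\Xi$ take the values $j$ and $1-j$. The mean of $j$ is half the ratio of two of the proportions just mentioned, namely those for odd permutations of $n-2$ points and for even permutations of $n$ points. Hence $0.49\leq\chi(\omega)\leq0.51$ for $\chi\in\Xi$.

Column orthogonality gives $\sum_\chi\chi(\omega)^2=|G_0|/|\Der(G_0)|\leq2.733$. The characters $1$, $\psi$ and those in $\Xi$ contribute at least $2.5$. So every other character has $|\chi(\omega)|\leq0.49$. This improves to $0.342$ for the two constituents of a character of $\Sym(n)$ that splits, since they have the same mean.

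An irreducible character of $\Sym(n)$, $n\geq9$, that does not restrict to $1$ or $\psi$ has degree at least $n(n-3)/2$ (see \cite[\S2]{E1}). Those that split have degree at least $42$ if $n=9$, and at least $448$ if $n=10$. It follows that
\[|\lambda_\chi|\leq\nu:=\min\{0.16,\ 1.6/(n-1)\}\quad\text{for all }\chi\neq1,\psi.\]
Then \eqref{eq:alpha} holds outside $\Xi$ with $\alpha=\frac98\cdot\frac{0.16}{0.84}=\frac3{14}$. It also holds on $\Xi$, where $0.51n/\chi(1)\leq0.17$.

\medskip
\noindent\emph{Step 2: choosing a star.}
Put $h=|G_0|/n$. Let $\delta$ be the least value of $|\Der(G)\cap K|/((n-1)h)$ over the cosets $K$ of $G_0$. For the Mathieu socles, \cite{Atlas} gives the first two rows of the following table, in which $k$ bounds the number of fixed points of a non-identity element of $G$. The number $\pi$ is defined in Step 3.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
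 & M_{11},\ n=11 & M_{11},\ n=12 & M_{12} & M_{22} & M_{23} & M_{24}\\ \hline
\delta & 23/60 & 9/22 & 107/264 & 0.408\ldots & 0.379\ldots & 0.384\ldots\\
k & 3&4&4&8&7&8\\
\pi & 19/54 & 4/11 & 4/11 & <0.361 & <0.35 & <0.355
\end{array}\]

After a translation, we may assume that $G_0$ contains at least as many elements of $S$ as any other coset. Put $c=|S\cap G_0|/h$, so that $c\geq n\HM(G)/|G|$. This gives $c\geq1-\delta$ if $G=G_0$. The same holds for $G=\Sym(n)$, because the numbers of derangements in the two cosets differ by $n-1$. For $G=M_{22}.2$, the proportions of derangements in the two cosets are $103/264$ and $25/64$, so $c\geq1-\delta-0.001$. When $n=7$ we have $c\geq206/360$. In every case $c\geq4/7$, and so $\gamma\leq3/4$.

Apply Lemma~\ref{lem:conc} and \eqref{eq:entry} to $S\cap G_0$. For each value of $\alpha$ from Step 1, we get
\[m+\frac1n\geq\frac1n+\frac{n-2}n\Bigl(\frac34-\frac1{n-1}-\frac{3\alpha}4\Bigr)>\frac7{16}.\]
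So there is a star $\Sigma=\Sigma_P$ with $a:=|S\cap G_0\cap\Sigma|/h\geq\frac47\cdot\frac7{16}=\frac14$. Put $t=c-a$.

\medskip
\noindent\emph{Step 3: a lower bound on $t$.}
By \eqref{eq:two}, there are distinct $g,g'\in S\setminus\Sigma$. Each has $n-2$ cells independent of $P$, and is determined by them. By Lemma~\ref{lem:der}(2), each misses a proportion at least $\delta$ of $G_0\cap\Sigma$.

Suppose that $G_0=\Alt(n)$, and take a cell $Q\in g'\setminus g$ independent of $P$. Since $G_0$ is $5$-transitive, its $h/(n-1)$ elements through $P$ and $Q$ form a $3$-uniform set on the remaining rows and columns. They all meet $g'$, and by Lemma~\ref{lem:der}(1) at least a third of them miss $g$. Thus $a\leq1-\delta-1/(3n-3)$, and
\[t\geq\varepsilon:=\frac1{3(n-1)}.\]

Suppose that $G_0$ is a Mathieu group. Let $U$ be the set of cells of $g\cup g'$ that are independent of $P$, and put $u=|U|$. Then $2n-4-k\leq u\leq2n-4$. At least $u-n+1$ rows, and as many columns, contain two cells of $U$. So if $J=|x\cap U|$ for a random $x\in G_0\cap\Sigma$, then
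\[\E J=\frac u{n-1},\qquad \E J(J-1)\leq\frac{u(u-1)-4(u-n+1)}{(n-1)(n-2)}.\]
Since $\ind_{J=0}\leq(J-2)(J-3)/6$, the probability that $x$ misses both $g$ and $g'$ is at most
\[1-\frac{2u}{3(n-1)}+\frac{u^2-5u+4(n-1)}{6(n-1)(n-2)}.\]
This decreases with $u$ in our range, and we let $\pi$ be its value at $u=2n-4-k$. Then $a\leq1-2\delta+\pi$. The table now gives $t\geq\varepsilon$, where $\varepsilon=1/22$ for $M_{11}$ on $12$ points, and $\varepsilon=1/35$ in the other Mathieu cases.

\medskip
\noindent\emph{Step 4: the contradiction.}
We have $a\geq\frac14$, $t\geq\varepsilon$ and $a+t\geq\frac47$. By Lemma~\ref{lem:gap} and the remark after it, it suffices to show that \eqref{eq:gap} fails at $(\frac14,\frac9{28})$ and at $(\frac47-\varepsilon,\varepsilon)$. As $\kappa<1$, this follows from
\[\nu\Bigl(\kappa+\frac{28\nu}9\Bigr)<\frac13\qquad\text{and}\qquad \nu\Bigl(1+\frac\nu\varepsilon\Bigr)<\frac{4-7\varepsilon}{3+7\varepsilon}.\]
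For $n=7$, the left sides are less than $0.32$ and $1.05$, and the last fraction is $65/61$. In all other cases $\nu\leq\frac15$, which gives the first inequality, and $\varepsilon\leq\frac1{21}$, so that the last fraction is at least $1.1$. The quantity $\nu(1+\nu/\varepsilon)$ is at most $0.93$ for $\Alt(n)$ with $n\geq8$, equals $1.08$ for $M_{11}$ on $12$ points, and is at most $1.01$ for the other Mathieu groups. This proves Theorem~\ref{thm:exact}.\qed

\section{Proof of Theorem~\ref{thm:twothirds}.}\label{sec:twothirds}
For the groups of Theorem~\ref{thm:exact}, we have $|\Der(G)|\geq|G|/3$ and $|G|/n\geq3(n-1)$. Hence $\HM(G)\leq\frac23|G|/n$, as required. It remains to treat the groups acting on a projective line, together with $\Sym(3)$, $\Alt(6)$ and $\Sym(6)$.

\subsection{The projective line.}
Call an intersecting set $S$ \emph{positive} if the matrix $(X(g,g')-2)_{g,g'\in S}$ is positive semidefinite. Subsets and translates of positive sets are positive. For a positive set we have $\sum_Pr_P^2=\sum_{g,g'}X(g,g')\geq2s^2$. Since $\sum_Pr_P=ns$, this gives
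\begin{equation}\label{eq:positive}
w\geq1,\qquad \max_Pr_P\geq2s/n.
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $G$ be $3$-transitive with $\psl(2,q)\leq G\leq\pgaml(2,q)$ and $q\geq3$, and let $S\subseteq G$ be intersecting. There is a sharply $3$-transitive set $Y\subseteq G$, which is a union of cosets of $\psl(2,q)$, such that $S\cap Y$ is positive and $|S\cap Y|/|Y|\geq|S|/|G|$.
\end{lemma}
\begin{proof}
A cuspidal character of $\pgl(2,q)$ takes the values $q-1$, $-1$ and $0$ on elements with $q+1$, $1$ and $2$ fixed points, respectively. Characters are positive definite functions, so every intersecting subset of a coset of $\psl(2,q)$ is positive. If $q$ is even, take $Y$ to be a coset containing the most elements of $S$.

If $q$ is odd, then $\psl(2,q)$ has two regular orbits on ordered triples of distinct points. Half of its cosets in $G$ preserve these orbits, and the other half interchange them. From each half choose a coset containing the most elements of $S$, and let $Y$ be the union of the two. Then $Y$ is sharply $3$-transitive. For $g$ in one chosen coset and $g'$ random in the other, we have $X\leq2$, and $2$-transitivity gives $\E\,X(2-X)=0$. So $X\in\{0,2\}$. The matrix $(X-2)$ on $S\cap Y$ is therefore block diagonal, with positive semidefinite blocks.
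\end{proof}

The following technical result is proved in \S~\ref{sec:sharp}.

\begin{lemma}\label{lem:sharp}
Let $Y$ be a sharply $3$-transitive set of degree $q+1\geq8$. Every positive intersecting subset of $Y$ of size $\lfloor\frac23q(q-1)\rfloor+1$ lies in a star.
\end{lemma}

Lemmas~\ref{lem:reduce}, \ref{lem:sharp} and~\ref{lem:der}(3) prove Theorem~\ref{thm:twothirds} for the groups with socle $\psl(2,q)$ and degree $q+1\geq8$. Only groups of degree at most $6$ remain.

\subsection{The groups $\Sym(3)$ and $\Sym(4)$.}
An intersecting set in $\Sym(3)$ has at most one element of each parity, so it is centred.

Let $S\subseteq\Sym(4)=\pgl(2,3)$ be intersecting and non-centred, with $|S|\geq5$. By \eqref{eq:positive}, some star $\Sigma$ contains three elements of $S$. We may assume that $\Sigma=\Sigma_{(4,4)}$ and $(3\,4)\in S$. Then $S\cap\Sigma=\{1,(1\,3),(2\,3)\}$. The only permutation outside $\Sigma$ that meets all three is $(3\,4)$. So $|S|=4$, a contradiction.

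\subsection{The groups $\Alt(5)$, $\Sym(5)$ and $\pgl(2,5)$.}
Let $S\subseteq\pgl(2,q)$ be intersecting and non-centred. After a translation, $r=r_P$ is largest at $P=(\infty,\infty)$. Put $T=S\setminus\Sigma_P$.

The elements of $\pgl(2,q)\cap\Sigma_P$ are the lines $y=\ell x+b$ with $\ell\neq0$. Let $B_\ell$ be the set of intercepts of the lines of slope $\ell$ in $S$. The other elements are the hyperbolas $(x-u)(y-v)=k$ with $k\neq0$. Such a hyperbola meets all of $S\cap\Sigma_P$ if and only if
\[B_\ell\subseteq v-\ell u+A_{\ell k}\quad\text{for all }\ell\neq0,\]
where $A_j$ is the set of $e\in\F_q$ for which $x^2+ex-j$ has a root in $\F_q$. Let $N_\ell(k)$ be the number of $z\in\F_q$ with $B_\ell\subseteq z+A_{\ell k}$. The values of $v-\ell u$ at two slopes determine $u$ and $v$. So for any $\ell\neq\ell'$, at most $N_\ell(k)N_{\ell'}(k)$ hyperbolas with parameter $k$ meet all of $S\cap\Sigma_P$.

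\medskip
\noindent\emph{The case $q=4$.}
Here $\pgl(2,4)=\Alt(5)$ and $A_j=\{0,j^2\}$. Suppose that $|S|\geq8$, so that $r\geq4$ by \eqref{eq:positive}. All $B_\ell$ have size at most $2$. Hence two of them are non-empty, and one has two elements, whose difference determines $k$. So at most four hyperbolas meet all of $S\cap\Sigma_P$.

Translate inside $\Sym(5)$ so that $P=(5,5)$ and $(4\,5)\in T$. Then $S$ consists of odd permutations, and $S\cap\Sigma_P$ consists of transpositions of $\{1,2,3,4\}$. The four transpositions $(i\,5)$ meet all of these, so $T$ contains nothing else. Thus $S$ is a translate of a set of transpositions. Conversely, the ten transpositions form a non-centred intersecting set. This proves the assertion about $\Alt(5)$.

Now let $S\subseteq\Sym(5)$ be intersecting with $|S|\geq17$. One coset of $\Alt(5)$ contains at least nine elements of $S$. If this part of $S$ is centred, then so is $S$, by Lemma~\ref{lem:der}(3). Otherwise, we may assume that the odd part of $S$ consists of nine or ten transpositions. A double transposition misses four transpositions, a $5$-cycle misses five, and a $3$-cycle misses the one disjoint from it. So $S$ has at most three even elements, a contradiction.

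\medskip
\noindent\emph{The case $q=5$.}
Suppose that $|S|\geq14$, so that $r\geq5$ by \eqref{eq:positive}. We have
\[A_1=\{0,\pm1\},\qquad A_4=\{0,\pm2\},\qquad A_2=\{\pm1\},\qquad A_3=\{\pm2\}.\]
Hence $r\leq10$ and $|B_\ell|\leq3$. List the values of $N_\ell(k)$ first for the two squares $\ell k$ and then for the two non-squares. Up to the order within each pair, we get
\[(3,3;2,2),\qquad(2,1;1,0),\qquad(1,0;0,0)\]
for $|B_\ell|=1,2,3$, respectively.

If some $|B_\ell|=3$, then $|T|\leq3$. Otherwise $r\leq8$. If $r=8$, the slopes $1$ and $2$ give $|T|\leq4$. If $r\leq7$ and two of the $B_\ell$ have size $2$, then $|T|\leq4+1+1$. In the remaining case, $r=5$ and the sizes are $2,1,1,1$. For each $k$, some singleton $B_{\ell'}$ then has $N_{\ell'}(k)=2$, so $|T|\leq2(2+1+1)$. In all cases $|S|\leq13$, a contradiction.

\subsection{The groups $\Alt(6)$ and $\Sym(6)$.}
By Lemma~\ref{lem:der}(3), it suffices to show that every intersecting set $S\subseteq\Alt(6)$ of size $41$ is centred. Lemma~\ref{lem:conc}, with $\alpha=12/35$ and $\gamma=19/41$, gives $w>0.84$ and $\tau/w>0.26$. By \eqref{eq:entry}, $m>0.33$. So some star contains $r\geq21$ elements of $S$.

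Suppose that $S$ is not centred. As $\Alt(6)$ has $130$ derangements, Lemma~\ref{lem:der}(2) gives $r\leq34$. Apply Lemma~\ref{lem:gap} with $\nu=5/16$, $a=r/60$ and $t=(41-r)/60$. The left and right sides of \eqref{eq:gap} are $0.116\ldots$ and $0.113\ldots$ at $r=21$, and they are $0.066\ldots$ and $0.053\ldots$ at $r=34$. So \eqref{eq:gap} fails for all $21\leq r\leq34$. This contradiction completes the proof of Theorem~\ref{thm:twothirds}.\qed

\section{Proof of Lemma~\ref{lem:sharp}.}\label{sec:sharp}
We use the notation of \S~\ref{sec:moments}, with $n=q+1$, $h=q(q-1)$ and $s=\lfloor2h/3\rfloor+1$. Suppose that the positive intersecting set $S$ lies in no star.

An element of $Y\setminus\Sigma_P$ has $q-1$ cells independent of $P$. Each of these lies in $q-1$ elements of $Y\cap\Sigma_P$, any two lie in exactly one, and no three lie in any. So the element meets $(q-1)^2-\binom{q-1}2=h/2$ elements of $Y\cap\Sigma_P$. Hence $r_P\leq h/2$ for all $P$.

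\subsection{Upper bounds on $r_P$.}
For $0\leq r\leq h/2$, define the increasing function
\[x(r)=\frac{n^2(q-1)}{q^2}\cdot\frac{r}{h-r}.\]

\begin{lemma}\label{lem:local}
Let $P$ be a cell, and put $r=r_P$ and $x=x(r)$.
\begin{enumerate}
\item If $x>1$, then $(s-r)(x-1)^2/x\leq4(q-1)$.
\item If $Q\neq P$ lies in the row of $P$, then $x(r_P)x(r_Q)\leq4n^2/q^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $U,U'\subseteq S$, let $D(U,U')$ be the sum of $X(g,g')-2$ over $U\times U'$. Positivity gives $D(U,U')^2\leq D(U,U)D(U',U')$.

Let $v_g$ be the permutation matrix of $g$ with $1/n$ subtracted from every entry. For the standard inner product, $\langle v_g,v_{g'}\rangle=X(g,g')-1$. Let $v_P$ be the mean of $v_g$ over $Y\cap\Sigma_P$. Then $\langle v_P,v_g\rangle$ equals $1$ if $P\in g$, and $-1/q$ otherwise. Put $S_P=S\cap\Sigma_P$ and $y_P=\sum_{g\in S_P}(v_g-v_P)$. Then $\|y_P\|^2=D(S_P,S_P)$.

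The set $Y\cap\Sigma_P$ is sharply $2$-transitive on the remaining $q$ points, so its members form $q-1$ parallel classes of an affine plane. Two distinct members have $X=1$ if they are parallel, and $X=2$ otherwise. The set $S_P$ contains at least $r^2/(q-1)-r$ ordered pairs of distinct parallel members. Therefore
\begin{equation}\label{eq:ybound}
\|y_P\|^2\leq\frac{r(h-r)}{q-1},\qquad\text{that is,}\qquad\sqrt{x}\,\|y_P\|\leq\frac nq\,r.
\end{equation}

For (1), put $T=S\setminus S_P$, $t=s-r$ and $z=\sum_{g\in T}v_g$. Then $D(T,T)\leq(q-1)t$ and $\|z\|^2=D(T,T)+t^2$. Hence
\[\frac nq\,rt=\langle y_P,z\rangle-D(S_P,T)\leq\|y_P\|\left(\sqrt{t^2+(q-1)t}+\sqrt{(q-1)t}\right).\]
With $u=\sqrt{(q-1)/t}$, this and \eqref{eq:ybound} give $\sqrt x\leq u+\sqrt{1+u^2}$. So $\sqrt x-1/\sqrt x\leq2u$, and squaring gives (1).

For (2), we have in the same way
\[\frac nq\,r_Pr_Q=\langle y_P,y_Q\rangle-D(S_P,S_Q)\leq2\|y_P\|\,\|y_Q\|.\]
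Now apply \eqref{eq:ybound} to both $P$ and $Q$.
\end{proof}

Define $r_0=12$, $14$, $15$ for $q=7$, $8$, $9$, respectively, and $r_0=h/6$ for $q\geq11$. A sharply $3$-transitive set of degree $11$ is not needed for Theorem~\ref{thm:twothirds}, but the argument covers it with $r_0=16$. We claim that
\begin{equation}\label{eq:cap}
r_P<r_0\quad\text{for all }P.
\end{equation}
On $[r_0,h/2]$ we have $x(r)>1$. There the left side of Lemma~\ref{lem:local}(1) is a constant multiple of
\[\frac{s-r}{h-r}\cdot\frac{(r-r_1)^2}{r},\qquad\text{where }x(r_1)=1.\]
Both factors are log-concave, so it is enough to show that the left side exceeds $4(q-1)$ at the two endpoints.

At $r=h/2$ we have $x>q$, so the value exceeds $(q-2)h/6>4(q-1)$. At $r=r_0$, the value exceeds $24.7$, $30$, $33$ and $38$ for $q=7$, $8$, $9$ and $10$, respectively, provided that for $q=10$ we evaluate at $r=17$. For $q=10$ we therefore replace $r_0$ by $17$. For $q\geq11$ we have $x(r_0)\geq2.38$, so the value exceeds $0.8\cdot h/2>4(q-1)$. This proves \eqref{eq:cap}.

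\subsection{The third moment.}
We have $L\geq-1$ on $Y$. On $S$, the function $L$ is non-negative and has mean $w$. By convexity, $\int(1+L)L^2\geq c(1+w)w^2$, and this is at least $2cw$ by \eqref{eq:positive}. Now \eqref{eq:moments} gives
\begin{equation}\label{eq:third}
\frac\tau w\geq\zeta:=\frac{2s-q^2+1}{n^2}.
\end{equation}

If $q\geq11$, then \eqref{eq:entry} gives
\[m+\frac1n\geq\frac{(n-2)(n-4)}{3n^2}+\frac1n>\frac14.\]
So some $r_P>s/4>h/6$, contrary to \eqref{eq:cap}. If $q=9$ or $10$, then $s=49$ or $61$, and $\zeta\geq0.18$. Now \eqref{eq:entry} and $w\geq1$ give $m>0.2$. So some $r_P$ exceeds $14.7$ or $17.7$, respectively, again contrary to \eqref{eq:cap}.

\subsection{The cases $q=7$ and $q=8$.}
Here $s=29$ and $s=38$, respectively, and $r_0=2q-2$. We have
\[\sum_Pr_P^2=s^2(1+w),\qquad\sum_Pr_P^3=s^3\Bigl(\tau+\frac{3w+1}n\Bigr).\]
Put $\Phi(r)=r^2(r_0-r)$. By \eqref{eq:third},
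\[\sum_P\Phi(r_P)\leq r_0s^2(1+w)-s^3\Bigl(\zeta w+\frac{3w+1}n\Bigr).\]
The right side decreases with $w$, because $s(\zeta+3/n)>r_0$. Setting $w=1$ and dividing by $n$, we find a row on which the sum of $\Phi(r_P)$ is less than $523$ if $q=7$, and less than $805$ if $q=8$. The numbers $r_P$ in this row add up to $s$, and by \eqref{eq:cap} each is at most $r_0-1$.

Suppose that they are all at most $r_0-2$. From $(r_0-2-r)(r-1)^2\geq0$, we get
\[\Phi(r)\geq(2r_0-3)r-(r_0-2).\]
So the row sum is at least $529$ if $q=7$, and at least $842$ if $q=8$. This is a contradiction.

Hence some entry of the row equals $r_0-1$. In both cases $x(r_0-1)x(r_0-3)>5.7>4n^2/q^2$. By Lemma~\ref{lem:local}(2), the other entries are at most $r_0-4$. For them, $(r_0-4-r)(r-2)^2\geq0$ gives
\[\Phi(r)\geq4(r_0-3)r-4(r_0-4).\]
So the row sum is at least $121+36\cdot18-7\cdot32=545$ if $q=7$, and at least $169+44\cdot25-8\cdot40=949$ if $q=8$. This final contradiction proves Lemma~\ref{lem:sharp}.\qed

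\section{Further Work.}
Theorem~\ref{thm:twothirds} covers every $3$-transitive group. Theorem~\ref{thm:exact} leaves out the groups of degree at most $6$ and those acting on a projective line, and we have not proved the exact bound for these. For $\pgl(2,q)$ we have $\HM(G)=\binom q2+1$. At that size the right side of \eqref{eq:third} is negative once $q\geq5$, so the third moment no longer locates a star. The group $\Alt(5)=\pgl(2,4)$, which has $\HM(G)=7$ and a non-centred intersecting set of size $10$, shows that exceptions do occur.

\begin{question}
Is $\Alt(5)$ the only $3$-transitive group $G$ that contains a non-centred intersecting set with more than $\HM(G)$ elements?
\end{question}

\begin{thebibliography}{99}
\bibitem{A} S. Adriaensen, \emph{Stability of Erd\H{o}s--Ko--Rado theorems in circle geometries}, arXiv:2201.06067.
\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H\aa stad, M. Kiwi and M. Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory 42 (1996), 1781--1795.
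\bibitem{C} P. J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.
\bibitem{CK} P. J. Cameron and C. Y. Ku, \emph{Intersecting families of permutations}, European J. Combin. 24 (2003), 881--890.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem{DS} P. Diaconis and M. Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete 57 (1981), 159--179.
\bibitem{E1} D. Ellis, \emph{A proof of the Cameron--Ku conjecture}, J. London Math. Soc. 85 (2012), 165--190.
\bibitem{E2} D. Ellis, \emph{Stability for $t$-intersecting families of permutations}, J. Combin. Theory Ser. A 118 (2011), 208--227.
\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, \emph{A quasi-stability result for dictatorships in $S_n$}, Combinatorica 35 (2015), 573--618.
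\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.
\bibitem{HM} A. J. W. Hilton and E. C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 18 (1967), 369--384.
\bibitem{MS} K. Meagher and P. Spiga, \emph{An Erd\H{o}s--Ko--Rado theorem for the derangement graph of $\pgl(2,q)$ acting on the projective line}, J. Combin. Theory Ser. A 118 (2011), 532--544.
\bibitem{MST} K. Meagher, P. Spiga and P. H. Tiep, \emph{An Erd\H{o}s--Ko--Rado theorem for finite $2$-transitive groups}, European J. Combin. 55 (2016), 100--118.
\bibitem{P} V. R. T. Pantangi, \emph{All $3$-transitive groups satisfy the strict-EKR property}, arXiv:2311.13055.
\bibitem{Pl} R. Plaza, \emph{Stability for intersecting families in $\pgl(2,q)$}, Electron. J. Combin. 22(4) (2015).
\bibitem{Sp} P. Spiga, \emph{On the number of derangements and derangements of prime power order of the affine general linear groups}, J. Algebraic Combin. 45 (2017), 345--362.
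\bibitem{WL} J. Wen and B. Lv, \emph{Sharp stability for cross $t$-intersecting families of permutations in the linear range}, arXiv:2609.14409.
\end{thebibliography}

\end{document}
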